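\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tto}{\Rightarrow}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gam}{\mathbf{Gam}}
\newcommand{\Path}{\mathbf{Path}}
\newcommand{\thread}[1]{\lceil #1\rceil}
\newcommand{\match}{\bowtie}

\title{Isomorphisms of finitely branching arenas: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Clairambault's theorem that, in the games model of
higher-order references, two finitely branching arenas are isomorphic exactly
when their forests of paths are. We consider the equivalence relation generated
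by all pairs of moves that an invertible strategy ever exchanges. One
subtraction shows that equivalent moves enable equally many moves of each class,
and the forests can then be matched from the roots down. This removes the
approximations by finite depth used in the earlier arguments, together with the
compactness or coherence argument needed to assemble them.
\end{abstract}

\section{Introduction}

Two types are isomorphic when there are mutually inverse programs converting
between them. The search for equational descriptions of this relation goes back
to Bruce and Longo \cite{BL}, and was for a long time conducted by syntactic
means; see the survey \cite{DC}. Laurent \cite{Laurent} brought to it the game
semantics of Hyland and Ong \cite{HO}, in which types are arenas and programs
are strategies. He showed that arenas related by an isomorphism of innocent, or
merely visible, strategies are isomorphic as forests. He asked whether
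visibility can be dropped, as it must be to model higher-order references
\cite{AHM}.

Clairambault \cite{C11,C12} showed that the answer is yes for finitely branching
arenas and no in general. The positive answer is the main theorem of \cite{C12},
and the basis of its study of type isomorphisms in a language with higher-order
references. Its proof first turns an invertible strategy into a bijection
between threads. The difficulty is that this bijection does not preserve
pointers, so it does not send paths to paths. Clairambault observes that, by
counting the extensions of a thread before and after a move, one still finds
that two moves exchanged by the strategy enable equally many moves. He gives two
ways to go on. The first, sketched in \cite[\S4.4]{C12}, repeats the count for
each $k$ to show that the trees below the two moves agree up to depth $k$, and
concludes with K\"onig's lemma. The second, carried out in \cite[\S4.5]{C12},
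replaces subtraction by a trace construction on bijections. It builds
isomorphisms of depth $k+1$ by composing those of depth $k$ along paths in
auxiliary bipartite graphs, proves that the resulting family is coherent, and
passes to the limit. We know of no other proof.

Both arguments sort moves by the shape of the tree below them, and so must prove,
one level at a time, that the strategy respects this sorting. We let the
strategy do the sorting instead: two moves are equivalent if they are linked by
a chain of exchanges. The strategy respects these classes by definition, and a
single count, made in each class, finishes the proof.

This choice of equivalence relation is our main contribution. We also shorten
the first half of the argument, by reading the bijection between threads directly
off an interaction that witnesses a copycat play. The other ideas are borrowed.
Zig-zag plays, and the use of both inverse equations to force them, are due to
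Laurent \cite{Laurent}. The bijection between non-alternating threads and the
subtraction are due to Clairambault \cite{C12}. The property that we establish
for our classes says that they form an \emph{equitable partition}, or a
\emph{graded bisimulation} \cite{dR}, and it is classical that vertices in one
class of such a partition have isomorphic unfoldings
\cite{Angluin,BV,Courcelle,KV}. We prove all that we need of these results, and
assume only that arenas and strategies form a category.

Section \ref{sec:games} fixes the definitions, and Section \ref{sec:isos}
contains the whole proof.

\section{The games model}\label{sec:games}

We work in the model of \cite{AHM}, with the notation of \cite{C12}.

\subsection{Arenas and plays}

An \textbf{arena} $A$ has a set $M_A$ of moves, a subset $I_A$ of
\textbf{initial} moves, and an \textbf{enabling} relation $\vdash$ on $M_A$.
Each move has a \textbf{label}, which gives its polarity ($O$ or $P$) and says
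whether it is a question or an answer. Initial moves are $O$-questions and, as
usual, are enabled by no move. If $m\vdash n$, then $m$ and $n$ have opposite
polarities, and they are not both answers. We write $J_m=\{n\mid m\vdash n\}$,
and call $A$ \textbf{finitely branching} if every $J_m$ is finite. There may be
infinitely many initial moves, and $\vdash$ may have cycles or infinite chains.

The arena $A\tto B$ is the disjoint union of two \textbf{components}: $A$ with
its polarities reversed, and $B$. Its initial moves are those of $B$, and each
of them additionally enables every move of $I_A$.

In a \textbf{justified sequence} of moves, each occurrence of a non-initial move
points to an earlier occurrence of a move that enables it. Pointers are part of
the data, also in notations such as $sm$. The sequence is
\textbf{well-bracketed} if every answer points to the latest question not yet
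answered, called the \textbf{pending} question. It is a \textbf{legal play} if,
in addition, polarities alternate. Note that in a well-bracketed sequence the
labels determine the pointers of the answers.

We write $s\restrict A$ for the restriction of $s$ to a component $A$, erasing
the pointers that leave it. An answer lies in the same component as its
question, so restriction preserves well-bracketing.

\subsection{Strategies, composition}

A \textbf{strategy} is a non-empty set $\sigma$ of legal plays of even length,
closed under even prefixes, such that $smn,smn'\in\sigma$ implies $smn=smn'$.
Let $\thread{s}$ consist of the occurrences in $s$ whose pointers lead to the
same initial occurrence as those of the last move. Then $\sigma$ is
\textbf{single-threaded} if, for all $smn\in\sigma$, the move $n$ points into
$\thread{sm}$, and $tmn\in\sigma$ whenever $t\in\sigma$, $tm$ is legal and
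$\thread{tm}=\thread{sm}$. In particular, the reply to an initial move points to
that move.

An \textbf{interaction} on $A,B,C$ is a justified sequence $u$ on
$(A\tto B)\tto C$, not necessarily alternating, whose restrictions
$u\restrict A,B$, $u\restrict B,C$ and $u\restrict A,C$ are legal plays on
$A\tto B$, $B\tto C$ and $A\tto C$. In the last of these, a move of $I_A$ points
to the justifier of its justifier. For $\sigma:A\tto B$ and $\tau:B\tto C$, the
set $\sigma\|\tau$ consists of the interactions with $u\restrict A,B\in\sigma$
and $u\restrict B,C\in\tau$, and
\[
\sigma;\tau=\{u\restrict A,C\mid u\in\sigma\|\tau\}.
\]
The identity $\id_A$ is the \textbf{copycat} strategy on $A\tto A$. It replies to
each move by its copy in the other component, so that the two restrictions agree
after each reply; the copy of an initial move points to the original.

Arenas and single-threaded strategies form a category $\Gam$. In \cite{C12} this
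name is kept for the full subcategory of finitely branching arenas, which makes
no difference to isomorphisms.

\subsection{Paths}

A \textbf{path} on $A$ is a possibly empty sequence $a_1\dots a_n$ with
$a_1\in I_A$ and $a_k\vdash a_{k+1}$ for all $k<n$. It is a legal play when each
move points to its predecessor. A \textbf{path isomorphism} from $A$ to $B$ is a
bijection between their sets of paths that preserves length, prefixes and
labels. These are the isomorphisms of the category $\Path$ of \cite{C12}.

\section{Isomorphisms in $\Gam$}\label{sec:isos}

In the next two subsections we fix $\sigma:A\tto B$ and $\tau:B\tto A$ in $\Gam$
with $\sigma;\tau=\id_A$ and $\tau;\sigma=\id_B$.

\subsection{Zig-zag plays and matched threads}

By a \textbf{thread} we mean a well-bracketed justified sequence with at most one
initial occurrence. It may be empty, and it need not alternate. Two threads are
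\textbf{similar} if they have the same sequence of labels.

Let $\alpha=a_1\dots a_n$, $\beta=b_1\dots b_n$ and $\gamma=c_1\dots c_n$ be
similar threads on three arenas. We interleave them into sequences
$[\alpha,\beta]$ and $[\alpha,\beta,\gamma]$ made of $n$ blocks, the $k$-th block
being as follows.
\[
\begin{array}{l|cc}
 & [\alpha,\beta] & [\alpha,\beta,\gamma]\\ \hline
a_k \text{ is an $O$-move of its arena} & b_k\,a_k & c_k\,b_k\,a_k\\
a_k \text{ is a $P$-move of its arena} & a_k\,b_k & a_k\,b_k\,c_k
\end{array}
\]
Each thread keeps its pointers; moreover $a_1$ points to $b_1$ and, in
$[\alpha,\beta,\gamma]$, $b_1$ points to $c_1$.

The sequence $[\alpha,\beta]$ is a legal play on the arrow arena. Indeed, each
block is there an $O$-move followed by a $P$-move. If $a_k$ answers $a_j$, then
$b_k$ answers $b_j$ by similarity, and blocks $j$ and $k$ visit the two
components in opposite orders. So each pair of brackets of $\alpha$ becomes two
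nested pairs, and $[\alpha,\beta]$ is well-bracketed. It follows that
$[\alpha,\beta,\gamma]$ is an interaction, with restrictions $[\alpha,\beta]$,
$[\beta,\gamma]$ and $[\alpha,\gamma]$, and that $[\alpha,\alpha]$ is a play of
copycat.

\begin{defi}
A thread $\alpha$ on $A$ and a thread $\beta$ on $B$ are \textbf{matched},
written $\alpha\match\beta$, if they are similar, $[\alpha,\beta]\in\sigma$ and
$[\beta,\alpha]\in\tau$.
\end{defi}

The empty threads are matched, and so are prefixes of equal length of matched
threads.

\begin{lem}\label{lem:switch}
If $\alpha\match\beta$ and $y,z$ are moves of $B$, then
$[\alpha,\beta]yz\notin\sigma$ and $[\beta,\alpha]yz\notin\tau$.
\end{lem}
\begin{proof}
Suppose that one of these plays, call it $s$, belongs to its strategy. Form
$v=[\beta,\alpha,\beta]yz$, placing $y$ and $z$, with their pointers, in the
right copy of $B$ in the case of $\sigma$ and in the left copy in the case of
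$\tau$. The restrictions of $v$ to its first two and last two components belong
to $\tau$ and $\sigma$ respectively. Its outer restriction $[\beta,\beta]yz$ is
obtained from $s$ by replacing $\alpha$ with $\beta$. This changes neither the
labels nor the pointers of answers, so the outer restriction is legal. Hence
$[\beta,\beta]yz\in\tau;\sigma=\id_B$. But copycat never replies in the component
where Opponent has just played.
\end{proof}

\begin{lem}\label{lem:match}
The relation $\match$ is a bijection from the threads on $A$ to the threads
on $B$.
\end{lem}
\begin{proof}
By symmetry, it suffices to show that each thread $\alpha=a_1\dots a_n$ on $A$ is
matched with exactly one $\beta$. There is at most one: once
$b_1\dots b_{k-1}$ is known, $b_k$ and its pointer are determined as the reply to
$a_k$, given by $\sigma$ if $a_k$ is a $P$-move of $A$ and by $\tau$ otherwise.

For existence, since $[\alpha,\alpha]\in\id_A=\sigma;\tau$, there is
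$u\in\sigma\|\tau$ with outer restriction $[\alpha,\alpha]$. We show by
induction on the prefixes $\alpha'$ of $\alpha$ that $u$ begins with
$[\alpha',\beta',\alpha']$ for some thread $\beta'$ similar to $\alpha'$. This
implies $\alpha'\match\beta'$, as $\sigma$ and $\tau$ are closed under even
prefixes.

The empty prefix is trivial. Suppose the claim holds for $\alpha'$, let $a$ be
the next move of $\alpha$, and let $xx'$ be the corresponding block of
$[\alpha,\alpha]$. After $[\alpha',\beta',\alpha']$ both strategies are waiting
for an $O$-move. Every move of $B$ is a $P$-move for one of them, so the next
move of $u$ is $x$. The copy $x'$ is a $P$-move for the strategy that does not
see $x$. That strategy is still waiting, so at least one move of $B$ lies
between $x$ and $x'$. By Lemma \ref{lem:switch}, there cannot be two. Thus $u$
begins with
\[
[\alpha',\beta',\alpha']\;x\,y\,x'\qquad(y\in M_B),
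\]
where one strategy replies $y$ to $x$ and the other replies $x'$ to $y$.

By alternation, $y$ has the same polarity in $B$ as $a$ has in $A$. An answer
played immediately after a question points to it, and so lies in the same
component. Hence if $x$ is a question then so is $y$, and if $y$ is a question
then so is $x'$. Therefore $y$ has the label of $a$. The sequence $\beta'y$ is
justified and well-bracketed, being a restriction of a legal play. If $y$ is
initial in $B$, then $x'$ is the reply of $\sigma$ to an initial move and points
to it; so $a\in I_A$, and $\alpha'$ and $\beta'$ are empty. Thus $\beta'y$ is a
thread similar to $\alpha'a$, and the displayed sequence is
$[\alpha'a,\beta'y,\alpha'a]$.
\end{proof}

Since prefixes of matched threads are matched, the lemma has the following
consequence.
\begin{equation}\label{eq:ext}
\text{If $\alpha\match\beta$, then $\match$ is a bijection between the one-move
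extensions of $\alpha$ and of $\beta$.}\tag{$*$}
\end{equation}

\begin{exa}
Matching need not preserve paths. Let $A$ consist of five questions, with $q$
initial, $q\vdash p\vdash o\vdash r$ and $q\vdash r'$. Consider the
single-threaded strategy on $A\tto A$ that plays copycat, except that right after
$[qpo,qpo]$ it replies $r'$ to $r$ and $r$ to $r'$. It is its own inverse, and it
matches the path $qpor$ with $qpor'$, which is not a path.
\end{exa}

\subsection{Counting in the classes of an isomorphism}

\begin{defi}
Let $\sim$ be the least equivalence relation on the disjoint union $M_A+M_B$ such
that $a\sim b$ whenever $\alpha a\match\beta b$ for some $\alpha$ and $\beta$.
\end{defi}

Matched threads are similar, so all the moves in a class have the same label.

\begin{lem}\label{lem:count}
Suppose that each move of $A$ and $B$ enables finitely many questions. If
$a\sim b$, then $|J_a\cap C|=|J_b\cap C|$ for every class $C$ of $\sim$.
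\end{lem}
\begin{proof}
Fix $C$ and put $d(m)=|J_m\cap C|$. Having the same value of $d$ is an
equivalence relation, so we may assume that $\alpha a\match\beta b$. For a thread
$\theta$, let $e(\theta)$ be the cardinality of the set of threads $\theta m$ with
$m$ a non-initial move in $C$. Matched threads have the same value of $e$: it is
$0$ if they are empty, and otherwise we use \eqref{eq:ext}, which preserves the
class of the last move by definition of $\sim$.

If $C$ consists of questions, bracketing puts no constraint on $m$. An extension
is then given by an occurrence in $\theta$ and a move of $C$ that it enables. So
$e(m_1\dots m_n)=d(m_1)+\dots+d(m_n)$, which is finite, and
\[
d(a)=e(\alpha a)-e(\alpha)=e(\beta b)-e(\beta)=d(b).
\]

Suppose now that $C$ consists of answers. If $a$ and $b$ are answers, then
$d(a)=0=d(b)$. Otherwise they are the pending questions of $\alpha a$ and
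$\beta b$, so $d(a)=e(\alpha a)=e(\beta b)=d(b)$.
\end{proof}

\subsection{Construction of a path isomorphism}

We state the theorem with the slightly weaker finiteness hypothesis indicated in
the conclusion of \cite{C12}.

\begin{thm}[Clairambault]\label{thm:main}
Let $A$ and $B$ be finitely branching arenas or, more generally, arenas in which
each move enables finitely many questions. Then $A$ and $B$ are isomorphic in
$\Gam$ if and only if there is a path isomorphism between them.
\end{thm}
\begin{proof}
$\Rightarrow$. On threads of length one, Lemma \ref{lem:match} gives a bijection
$f:I_A\to I_B$ with $i\sim f(i)$ for all $i$. For each $a\in M_A$ and $b\in M_B$
with $a\sim b$, Lemma \ref{lem:count} lets us choose, class by class, a bijection
$f_{a,b}:J_a\to J_b$ with $m\sim f_{a,b}(m)$ for all $m$. Send the path
$a_1\dots a_n$ to the path $b_1\dots b_n$ given by
\[
b_1=f(a_1),\qquad b_{k+1}=f_{a_k,b_k}(a_{k+1}).
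\]
We have $a_k\sim b_k$ at each step, so this map is well defined and preserves
labels. It preserves length and prefixes by construction, and its inverse is
given by $a_1=f^{-1}(b_1)$ and $a_{k+1}=f_{a_k,b_k}^{-1}(b_{k+1})$.

$\Leftarrow$. This is the usual renaming of copycat. Let $\phi$ be a path
isomorphism. An occurrence in a justified sequence on $A$ determines a path,
namely its chain of justifiers followed by itself. Rename each occurrence to the
last move of the image of its path under $\phi$, and keep all pointers. This is a
bijection from justified sequences on $A$ to those on $B$, whose inverse is
renaming along $\phi^{-1}$. Applied to any components of a play or an
interaction, it leaves labels and pointers unchanged and commutes with prefixes,
restrictions and $\thread{-}$. It therefore preserves and reflects legality, and
takes single-threaded strategies to single-threaded strategies.

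Let $\sigma:A\tto B$ and $\tau:B\tto A$ be obtained from $\id_A$ by renaming the
right and the left component respectively. Then $\sigma\|\tau$ is $\id_A\|\id_A$
with its middle component renamed, so $\sigma;\tau=\id_A$. Likewise
$\tau\|\sigma$ is $\id_A\|\id_A$ with both outer components renamed, so
$\tau;\sigma$ is $\id_A$ renamed on both sides, which is $\id_B$.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} comes down to one count, made in the classes that the
isomorphism itself generates. Finiteness is used only for the subtraction in
Lemma \ref{lem:count}. It cannot be dropped, by the counter-example of
\cite[\S5.2]{C12}.

The trace construction of \cite{C12} gives something beyond the theorem: a choice
of path isomorphism that is invariant under renaming of moves. Ours depends on
the choice of the $f_{a,b}$, and we make no such claim for it. It is however
effective, which was the other reason given in \cite{C12} for abandoning the
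argument through K\"onig's lemma. Suppose that moves are coded by integers, that
labels and initiality are decidable, that each $J_m$ is a finite list computable
from $m$, and that $\sigma$ and $\tau$ are recursively enumerable. Then $f$ is
computable and $\sim$ is recursively enumerable. Given $a\sim b$, enumerate $\sim$
until it is seen to contain one of the finitely many bijections $J_a\to J_b$, and
take the first one found as $f_{a,b}$. Lemma \ref{lem:count} guarantees that this
procedure stops.

\begin{thebibliography}{99}

\bibitem{AHM}
S.~Abramsky, K.~Honda and G.~McCusker.
A fully abstract game semantics for general references.
In \emph{Proc.\ LICS 1998}, pages 334--344.

\bibitem{Angluin}
D.~Angluin.
Local and global properties in networks of processors.
In \emph{Proc.\ STOC 1980}, pages 82--93.

\bibitem{BV}
P.~Boldi and S.~Vigna.
Fibrations of graphs.
\emph{Discrete Mathematics}, 243:21--66, 2002.

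\bibitem{BL}
K.~B. Bruce and G.~Longo.
Provable isomorphisms and domain equations in models of typed languages.
In \emph{Proc.\ STOC 1985}, pages 263--272.

\bibitem{C11}
P.~Clairambault.
Isomorphisms of types in the presence of higher-order references.
In \emph{Proc.\ LICS 2011}, pages 152--161. arXiv:1112.3198.

\bibitem{C12}
P.~Clairambault.
Isomorphisms of types in the presence of higher-order references (extended
version).
\emph{Logical Methods in Computer Science}, 8(3:08):1--28, 2012.
arXiv:1207.3223.

\bibitem{Courcelle}
B.~Courcelle.
Unfoldings and coverings of weighted graphs.
\emph{Fundamenta Informaticae}, 189(1), 2022. arXiv:2212.07205.

\bibitem{DC}
R.~Di~Cosmo.
A short survey of isomorphisms of types.
\emph{Mathematical Structures in Computer Science}, 15(5):825--838, 2005.

\bibitem{HO}
J.~M.~E. Hyland and C.-H.~L. Ong.
On full abstraction for PCF: I, II, and III.
\emph{Information and Computation}, 163(2):285--408, 2000.

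\bibitem{KV}
A.~Krebs and O.~Verbitsky.
Universal covers, color refinement, and two-variable counting logic: lower
bounds for the depth.
In \emph{Proc.\ LICS 2015}. arXiv:1407.3175.

\bibitem{Laurent}
O.~Laurent.
Classical isomorphisms of types.
\emph{Mathematical Structures in Computer Science}, 15(5):969--1004, 2005.

\bibitem{dR}
M.~de~Rijke.
A note on graded modal logic.
\emph{Studia Logica}, 64(2):271--283, 2000.

\end{thebibliography}

\end{document}
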